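\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{conjecture*}{Wiegold conjecture}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSU}{\mathsf{PSU}}
\newcommand{\PGU}{\mathsf{PGU}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sz}{\mathsf{Sz}}
\newcommand{\Ree}{\mathsf{R}}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Hes}{\mathsf{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
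\title{On Wiegold's conjecture for the simple groups of Lie type of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite simple group of Lie type of rank one, and in particular every small Ree group, satisfies the Wiegold conjecture for $k$-tuples for all $k\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}

Our result is the following.

\begin{theorem*}
Let $G$ be one of the groups $\PSL_2(q)$ with $q\geq4$, $\PSU_3(q)$ with $q\geq 3$, or $\Sz(2^{2e+1})$ or ${}^2\mathsf{G}_2(3^{2e+1})$ with $e\geq1$. Then $G$ satisfies the Wiegold conjecture for $k$-tuples for every $k\geq3$.
\end{theorem*}

For the small Ree groups this replaces the bound $k\geq5$ of Busch, Pengitore, Schillewaert and Van Maldeghem \cite{BPSV} by $k\geq 3$. It also settles the case $k=3$ for $\PSL_2(q)$, left open by Garion \cite{G08}, and it covers the unitary groups, which \cite{BPSV} names as the missing family of rank one. The bound on $k$ is optimal, since the number of $T_2$-systems of a finite simple group tends to infinity with its order \cite{GS}. The conjecture for arbitrary finite simple groups remains open.

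\subsection{$T_k$-systems and the Wiegold conjecture}
The group $\Aut(F_k)$ permutes the normal subgroups $N$ of the free group $F_k$ with $F_k/N\cong G$. The orbits are the \emph{$T_k$-systems} of $G$, which go back to B.~H.~Neumann and H.~Neumann \cite{NN}.

\begin{conjecture*}
A nonabelian finite simple group has a single $T_k$-system for each $k\geq3$.
\end{conjecture*}

The earlier results closest to ours are these.

\begin{theorem}\label{known}
The conjecture is true in the following cases.
\begin{itemize}
\item \cite{Gilman} $G=\PSL_2(p)$, with $p\geq5$ prime and $k\geq3$.
\item \cite{E93} $G=\PSL_2(2^m)$ or $\Sz(2^{2m-1})$, with $m\geq2$ and $k\geq3$.
\item \cite{MW} $G=\PSL_2(3^m)$, with $m$ prime and $k\geq 3$.
\item \cite{G08} $G=\PSL_2(q)$, with $q$ odd and $k\geq4$.
\item \cite{BPSV} $G={}^2\mathsf G_2(3^{2e+1})$, with $e\geq 1$ and $k\geq5$.
\item \cite{David,CP} $G=\Alt(n)$, with $6\leq n\leq 11$ and $k=3$.
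\end{itemize}
\end{theorem}

We use only the first two items. For groups of Lie type of bounded rank, Avni and Garion \cite{AG} obtained the conjecture when $k$ exceeds a large constant depending on the rank.

\subsection{Product replacement algorithm graph}
The vertices of the graph $\widetilde X_k(G)$ are the generating $k$-tuples, or \emph{vectors}, of $G$. Its edges are the Nielsen moves: interchanging two entries, inverting an entry, and multiplying an entry on either side by another entry or its inverse. A vector is \emph{redundant} if $k-1$ of its entries generate $G$.

Finite simple groups have spread at least two \cite{BGK}. Hence for $k\geq3$ all redundant vectors lie in one component; see \cite[Lemma 2.8]{E93} or \cite[Proposition 2.5.12]{Pak}. The conjecture for $G$ and $k$ is therefore equivalent to the statement that every component contains a redundant vector, and also to the connectivity of $\widetilde X_k(G)$.

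\subsection{Proof outline}
The proofs in \cite{G08,BPSV} compare subgroups generated by $k-1$ entries, and need spare entries to dispose of small subgroups. We work with the subgroup $H=\<x,y\>$ generated by just two entries. A third entry $z$ can be moved through the whole coset $zH$, and we study this coset by counting and by linear algebra.

For each family we first move $H$ out of the stabilisers of the natural geometric objects. We then show that $H$ can be taken to be a subfield subgroup. Finally, if its field is not the whole field, we multiply an element of $zH$ by unipotent elements of $H$ until its trace generates a larger field. Section~\ref{sec:basic} contains the common tools, and Sections~\ref{sec:ree}, \ref{sec:psl} and~\ref{sec:psu} treat the three families. The second step is longest for $\PSU_3(q)$, where we average characters over $zH$.

The reduction to redundant vectors and the order of the steps follow Gilman \cite{Gilman} and Evans \cite{E93}. Lemma~\ref{absorb} is a variant of Evans' use of centralisers. Computing traces of products with central elements of a Sylow $3$-subgroup is an idea from \cite[Section 3]{BPSV}, and the role of $\Alt(4)$ in characteristic $3$ was noticed in \cite[Lemma 3.2]{G08}. The averages in Appendix~\ref{app} come from the theory of unitary designs \cite{BNRT,KR}. Characteristic polynomials on cosets are also used in \cite{AGe}, for variants of the conjecture over $\mathbb C$.

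{\bf Convention.} Groups act on the left. We fix $k\geq3$ and assume, for a contradiction, that \emph{$\cC$ is a component of $\widetilde X_k(G)$ containing no redundant vector}. This assumption is part of every statement about $\cC$ below.

\section{Basic lemmas}\label{sec:basic}

\subsection{General notation}
If $(x,y,\dots)\in\cC$, we call $x$ \emph{primitive}, $(x,y)$ a \emph{primitive pair}, $y$ a \emph{partner} of $x$, and $\<x,y\>$ a \emph{face at $x$}. We put
\[\cZ(x,y)=\{z\in G\mid (x,y,z,\dots)\in\cC \text{ for some choice of the remaining entries}\}.\]
When a face $H=\<x,y\>$ is under discussion, $\cZ$ means $\cZ(x,y)$.

\begin{obs}\label{obs}
Let $H=\<x,y\>$ be a face.
\begin{enumerate}[label=\rm(\roman*)]
\item The identity is not primitive, and $H\neq G$. Some primitive element has order greater than $2$.
\item We have $\cZ=\cZ^{-1}=H\cZ H$ and $\<\cZ\>=G$. Each $g\in\cZ$ is a partner of $x$ and of $y$, and $x\in\cZ(y,g)$.
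\item If $A\trianglelefteq H$ and $H/A$ is cyclic, then $H=\<x',y'\>$ for a primitive pair with $x'\in A$.
\end{enumerate}
\end{obs}

Indeed, if all primitive elements were involutions, then the entries of a vector would commute. Part (iii) is the Euclidean algorithm in $H/A$, and the rest is immediate.

We constantly use two consequences of (ii) and of orbit counting. First, $\cZ$ preserves no set that $G$ does not preserve. Second, if $G$ acts on $\Omega$ and $\sigma,\rho\in\Omega$, then $\{g\in zH\mid g\sigma=\rho\}$ is empty unless $z^{-1}\rho\in H\sigma$, in which case it is a proportion $1/|H\sigma|$ of $zH$.

\subsection{Three lemmas on faces}

\begin{lem}\label{three}
Let $G$ act on $\Omega$ without fixed points. Let $x$ be primitive, and suppose that its set $\Sigma$ of fixed points has $1\le|\Sigma|\leq3$. Then $x$ has a partner $y$ which fixes no point of $\Sigma$ and satisfies $y\Sigma\neq\Sigma$.
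\end{lem}

\begin{proof}
Choose a partner $y$ whose set $\Sigma_0$ of fixed points in $\Sigma$ is as small as possible, and put $H=\<x,y\>$. Suppose $\Sigma_0\neq\varnothing$, and take $z\in\cZ$ moving a point of $\Sigma_0$. Every element of $zH$ moves that point, so by minimality it fixes a point of $\Sigma\setminus\Sigma_0$. Each point of $\Sigma\setminus\Sigma_0$ is fixed by at most half of $zH$. Hence $\Sigma\setminus\Sigma_0=\{\sigma,\sigma'\}$, both points have $H$-orbits of length $2$, and they are fixed by complementary halves of $zH$. As $x$ fixes $H\sigma$ pointwise, $H\sigma=\{\sigma,\sigma'\}$. An element of $zH$ fixing $\sigma$ and one fixing $\sigma'$ together show that $z$ preserves this pair. But then the two halves coincide, a contradiction. So $\Sigma_0=\varnothing$.

If $y\Sigma=\Sigma$, then $H$ is transitive on $\Sigma$. The simple group $G$ does not preserve $\Sigma$, so there is $z\in\cZ$ with $z\Sigma\neq\Sigma$. At most a proportion $(|\Sigma|-1)/|\Sigma|$ of $zH$ fixes a point of $\Sigma$. Any other element of $zH$ is a partner as required.
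\end{proof}

\begin{lem}\label{twist}
Let $\rho$ be a representation, over a finite field $F$, of $G$ or of a central extension of $G$. Suppose that $\rho$ is absolutely irreducible on the preimage of a face $H$. If $\tr\rho$ takes values in a subfield $E$ on the preimage of $\cZ$, then it does so on the whole group.
\end{lem}

\begin{proof}
We identify $H$ and $\cZ$ with their preimages. Let $\rho'$ be the twist of $\rho$ by a generator of $\mathsf{Gal}(F/E)$. Then $\tr(\rho(z)\rho(h))=\tr(\rho'(z)\rho'(h))$ for all $z\in\cZ$ and $h\in H$. If $\rho$ and $\rho'$ were inequivalent on $H$, the pairs $(\rho(h),\rho'(h))$ would span the product of two full matrix algebras, forcing $\rho(z)=0$. So after conjugating $\rho'$ we may assume that they agree on $H$. Since $\rho(H)$ spans the full matrix algebra, they also agree on the generating set $\cZ$.
\end{proof}

\begin{lem}\label{absorb}
Let $H=\<x,y\>$ be a face with $H=\<x,yxy^{-1}\>$. If $g\in\cZ$ and $w\in\<x,g\>$ normalises $\<x\>$, then $\<H,w\>$ is a face at $x$.
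\end{lem}

\begin{proof}
The element $yw$ is a partner of $x$. The face $\<x,yw\>$ contains $yw\<x\>(yw)^{-1}=y\<x\>y^{-1}$, hence $H$, hence $w$.
\end{proof}

\section{The small Ree groups}\label{sec:ree}

\subsection{Generalities}
Let $G=\Ree(q)={}^2\mathsf G_2(q)$ with $q=3^{2e+1}\geq27$, and let $\theta$ be the automorphism of $\F_q$ with $a^{\theta^2}=a^3$ given by $a\mapsto a^{3^{e+1}}$. The group $G$ acts on the points and blocks of the Ree unital. Each block is the fixed point set of a unique involution $\eta$. Its stabiliser is $C_G(\eta)=\<\eta\>\times\PSL_2(q)$, and the second factor acts on the block as on the projective line.

A subgroup is \emph{structural} if it stabilises a point or a block. An element is \emph{regular} if its order is not $1,2,3,6$ or $9$. An element of order $3$ is \emph{central} if it lies in the centre of a Sylow $3$-subgroup. Let $M_{\pm1}$ and $M_0$ be cyclic Hall subgroups of orders $q\pm\sqrt{3q}+1$ and $(q+1)/4$, and put $N_i=N_G(M_i)$. The following facts are standard \cite{Ward,LN85,K88}; see also \cite[Section 2 and Appendix A]{BPSV}, where the matrices in (v) are displayed.

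\begin{lem}\label{reefacts}
\begin{enumerate}[label=\rm(\roman*)]
\item An element of order $3$, $6$ or $9$ fixes exactly one point. It stabilises exactly one block if it has order $6$, and none if it has order $9$ or is central of order $3$. A noncentral element of order $3$ is not conjugate to its inverse.
\item A regular element either fixes exactly two points and one block and lies in no conjugate of any $N_i$, or fixes no point and lies in exactly one conjugate of exactly one $N_i$. In the second case it stabilises no block if $i=\pm1$. If $i=0$ it stabilises exactly three blocks, and the conjugate of $N_0$ is the stabiliser of this triple.
\item The group $N_i/C_G(M_i)$ is cyclic of order $6$. The nonregular elements of $C_G(M_i)$ form a normal $2$-subgroup of $N_i$. Every $\{2,3\}$-subgroup of $N_i$ centralises an involution.
\item A subgroup of $G$ is structural, or lies in a conjugate of some $N_i$, or is conjugate to a subfield subgroup $\Ree(q_0)$ with $q_0\geq27$, or is conjugate to a subgroup of $\Ree(3)$ containing $2^3{:}7$.
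\item We have $G\leq\SL_7(q)$, with $\Ree(q_0)=G\cap\SL_7(q_0)$. Nonregular elements have trace $\pm1$. The centre of a Sylow $3$-subgroup consists of matrices $u(c)$, $c\in\F_q$, whose entries are the functions $0,1,\pm c,\pm c^\theta,c^2$ of $c$, and $u(c)\in\Ree(q_0)$ exactly when $c\in\F_{q_0}$.
\end{enumerate}
\end{lem}

We call the last two kinds of subgroups in (iv) \emph{large}, of \emph{level} $q_0$ and $3$ respectively. They all contain a conjugate of $2^3{:}7$, which permutes the seven nontrivial characters of $2^3$ transitively. So large subgroups are absolutely irreducible on $\F_q^7$.

\subsection{Eliminating the structural subgroups}

\begin{lem}\label{reeregular}
There is a large face at every regular primitive element $x$.
\end{lem}

\begin{proof}
If $x$ lies in a conjugate of $N_{\pm1}$, take a partner outside that conjugate. Otherwise apply Lemma~\ref{three} to the set of all points and blocks. By Lemma~\ref{reefacts}(ii), the resulting face is not structural and lies in no conjugate of any $N_i$.
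\end{proof}

\subsection{Reduction away from involutions and unipotent elements}

\begin{prop}\label{reelarge}
Some face is large.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{reeregular} no primitive element is regular. A face contained in $N_i$ is generated by a primitive pair with first entry in $C_G(M_i)$, by Observation~\ref{obs}(iii). By Lemma~\ref{reefacts}(iii) it is then a $\{2,3\}$-group, and hence structural. So every face is structural. Lemmas~\ref{three} and~\ref{reefacts}(i) now show that every primitive element is an involution or a noncentral element of order $3$.

Let $x$ be primitive of order $3$, with fixed point $\alpha$. We claim that if a partner $g$ of $x$ moves $\alpha$, then $\<x,g\>\cong\Alt(4)$ and some $x^ig$ is an involution. The face $\<x,g\>$ stabilises a block, so it lies in $\<\eta\>\times\PSL_2(q)$. Write $g=\eta^\epsilon g_0$ with $g_0\in\PSL_2(q)$. Lift $x$ to a unipotent matrix in $\SL_2(q)$, and lift $g_0$. Then $\tr(x^ig_0)=a+ib$, where $b\neq0$ because $g_0$ moves $\alpha$. The elements $x^ig$ are primitive, so these three traces lie in $\F_3$ and exhaust it. Thus one of the $x^ig_0$ has order $2$ and the other two have order $3$. As no primitive element has order $6$, we get $\epsilon=0$. The claim follows from the presentation $\Alt(4)=\<x,v\mid x^3,v^2,(xv)^3\>$.

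So there is a face $H=\<x,y\>\cong\Alt(4)$ where $y$ is an involution moving $\alpha$. Let $V$ be its normal subgroup of order $4$. Suppose that $z\in\cZ$ moves $\alpha$. By the claim, some $v=x^iz\in\cZ$ is an involution. Each involution $y'\in V$ is conjugate to $y$ under $\<x\>$, so $y'v$ is primitive. It is inverted by $v$, so it is not a noncentral element of order $3$. Hence $v$ centralises $V$, and $z\in N_G(V)$. If $z\in\cZ$ fixes $\alpha$, then $zy$ does not, so again $z\in N_G(V)$. This contradicts $\<\cZ\>=G$.
\end{proof}

\subsection{Connecting to a redundant vector}

\begin{prop}\label{reeend}
For $G=\Ree(q)$ the component $\cC$ does not exist.
\end{prop}

\begin{proof}
Choose a large face $H$ of maximal level $q_0$. Then $q_0<q$, and after conjugation we may assume $H\leq\Ree(q_0)$. It is enough to find an element of $\cZ$ whose trace generates a field with more than $q_0$ elements. Such an element is regular, so by Lemma~\ref{reeregular} it lies in a large face, necessarily of level greater than $q_0$.

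Some $z\in\cZ$ has an entry outside $\F_{q_0}$. Choose an $\F_{q_0}$-linear map $\lambda\colon\F_q\to\F_{q_0}$ which vanishes on $\F_{q_0}$ but not on that entry. Applying $\lambda$ to the entries of $z$ gives a matrix $A\neq0$ with
\[\lambda(\tr(h'zh))=\tr(h'Ah)\qquad(h,h'\in H).\]
Since $H$ spans the matrix algebra over $\F_{q_0}$, some $\tr(zh)$ lies outside $\F_{q_0}$. This finishes the case $q_0=3$.

Now let $q_0\geq27$, so that $H=\Ree(q_0)$. By irreducibility there is $h'\in H$ with $(u(1)-1)h'A\neq0$, and then there is $h\in H$ with $\tr(h'Ahu(1))\neq\tr(h'Ah)$. Put $g=h'zh$. The function
\[f(c)=\lambda(\tr(gu(c)))=a_0+a_1c+a_2c^\theta+a_3c^2\qquad(c\in\F_{q_0})\]
has coefficients in $\F_{q_0}$ and is not constant.

It takes each value at most four times. This is clear if $a_2=0$. Otherwise the equation $f(c)=d$ reads $c^\theta=Q(c)$ with $\deg Q\leq2$. Applying $\theta$ gives $c^3=Q^\theta(Q(c))$, which is a polynomial equation of degree $3$ or $4$.

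So $\tr(gu(c))$ takes at least $q_0/4-1>q_0/8$ values outside $\F_{q_0}$. The subfields of $\F_q$ smaller than $\F_{q_0}$ have odd degree over $\F_3$, so together they have fewer than $q_0/9+q_0/81+\cdots=q_0/8$ elements. Hence one of these traces generates a field with more than $q_0$ elements.
\end{proof}

\section{The groups $\PSL_2(q)$}\label{sec:psl}

\subsection{Generalities}
By Theorem~\ref{known} we may take $G=\PSL_2(q)$ with $q=p^n$, $p$ odd and $n\geq2$. Let $s(g)$ be the square of the trace of a lift of $g$ to $\SL_2(q)$. The values of $s$ generate $\F_q$.

Let $\Omega$ consist of the points, and the unordered pairs of points, of the projective line over $\Fb$. A subgroup fixing no member of $\Omega$ is called \emph{large}. By Dickson \cite{Dickson}, it is conjugate in $\PGL_2(\Fb)$ to $\Alt(4)$, $\mathsf{Sym}(4)$ or $\Alt(5)$, or to a \emph{subfield subgroup} $\PSL_2(q_0)$ or $\PGL_2(q_0)$ of \emph{level} $q_0$. In the last two cases $s$ takes values in $\F_{q_0}$. Each large subgroup contains $\Alt(4)$, so it is absolutely irreducible on the adjoint module, whose character is $s-1$.

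An element of order at least $3$ fixes one or three members of $\Omega$. So by Lemma~\ref{three} there is a large face at every primitive element of order at least $3$.

\subsection{Eliminating $\Alt(5)$}

\begin{lem}\label{a5}
If $x$ is primitive and $s(x)\notin\F_p$, then some face at $x$ is a subfield subgroup.
\end{lem}

\begin{proof}
Elements of order $2$, $3$, $4$ or $p$ have $s\in\F_p$. So if the lemma fails, then $x$ has order $5\neq p$ and all large faces at $x$ are isomorphic to $\Alt(5)$. Let $H=\<x,y\>$ be one of them, let $D=N_H(\<x\>)$, which has order $10$, and take $z\in\cZ\setminus H$. Note that $H=\<x,yxy^{-1}\>$.

Suppose that $g\in zH$ and $K=\<x,g\>$ is large. Lemma~\ref{absorb} gives $N_K(\<x\>)\leq H$, so $K\cap H=D$. The subgroups $\Alt(5)$ of $\PGL_2(\Fb)$ are conjugate, and $D$ has index $2$ in its normaliser there. Hence at most one such subgroup other than $H$ contains $D$, and it meets $zH$ in at most $10$ elements.

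If $\<x,g\>$ is not large, then $g$ fixes one of the two fixed points of $x$, or stabilises this pair. That accounts for at most $5+5+10$ elements of $zH$. But $|zH|=60>30$.
\end{proof}

\subsection{Connecting to a redundant vector}

\begin{prop}\label{pslend}
For $G=\PSL_2(q)$ the component $\cC$ does not exist.
\end{prop}

\begin{proof}
There is a large face, so Lemma~\ref{twist} gives a primitive element with $s\notin\F_p$. By Lemma~\ref{a5} some face is a subfield subgroup. Choose one, $H$, of maximal level $q_0=p^m$. Then $p<q_0<q$.

By Lemma~\ref{twist} there is $g\in\cZ$ with $s(g)\notin\F_{q_0}$. Choose a Sylow $p$-subgroup $\{u_t\mid t\in\F_{q_0}\}$ of $H$ whose fixed point is moved by $g$. Then $s(gu_t)=(a+bt)^2$ with $b\neq0$ and $a^2\notin\F_{q_0}$. Apply an $\F_{q_0}$-linear functional that kills $\F_{q_0}$ but not $a^2$. This shows that $s(gu_t)\in\F_{q_0}$ for at most two values of $t$. Moreover $s(gu_t)$ lies in a field with fewer than $q_0$ elements for at most $2(p+\cdots+p^{m-1})\leq q_0-3$ values of $t$. So some $s(gu_t)$ generates a field with more than $q_0$ elements. Lemma~\ref{a5} now gives a subfield face of larger level, a contradiction.
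\end{proof}

\section{The unitary groups}\label{sec:psu}

\subsection{Generalities}
Let $G=\PSU_3(q)$ with $q=p^n\geq3$, acting on the projective plane over $\Fb$. Write $\bar a=a^q$. Perpendicularity refers to the Hermitian form on $\F_{q^2}^3$, and a \emph{frame} is a set of three mutually perpendicular nonisotropic points. Let $\mu_d$ denote the group of $d$th roots of unity.

For $g\in G$ let $\tau(g)$ be the trace of a lift of determinant $1$. It is defined up to $\mu_3$, so that
\[\nu(g)=\tau(g)\overline{\tau(g)}\in\F_q\qquad\text{and}\qquad\gamma(g)=\tau(g)^3\]
are well defined. Every element of $\F_{q^2}$ is a trace in $\SU_3(q)$, because the $q^2$ semisimple classes are distinguished by their traces \cite{St}.

An element is \emph{regular} if it fixes at most three points. Any other nontrivial element is a \emph{perspectivity}, whose fixed points are a centre $c$ and the points of the line $c^\perp$. It is a \emph{homology} if $c$ is nonisotropic. We call an element \emph{small} if it has order at most $2$, or is regular of order $3$ or $4$. Small elements have $\tau\in\{0,\pm1,3\}\mu_3$. For $p\geq5$, a nontrivial small element has $\tau=0$ if its order is $3$, and $\tau\in\mu_6$ otherwise.

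The dual of the natural module is a Frobenius twist of it, so a subgroup fixes a line if and only if it fixes a point. The theorems of Mitchell and Hartley \cite{Mitchell,Hartley} (see also \cite[Tables 8.5 and 8.6]{BHR}) give the following list.

\begin{lem}\label{list}
Every subgroup of $G$ is of one of the following kinds.
\begin{itemize}
\item \emph{Structural}: it is reducible, or it is \emph{monomial}, that is, irreducible and stabilising a triangle.
\item \emph{Conic}: $p$ is odd, and it preserves a nonsingular conic, on which it acts as $\Alt(5)$, $\PSL_2(q_1)$ or $\PGL_2(q_1)$, with $q_1\geq5$ a power of $p$.
\item \emph{Exceptional}: it is one of the Hessian groups $\Hes_{36}=3^2{:}4$, $\Hes_{72}=3^2{:}Q_8$, $\Hes_{216}=3^2{:}\SL_2(3)$ with $p\neq3$, or $\PSL_2(7)$ with $p\neq2,7$, or $\Alt(6)$ with $p\geq5$, or $M_{10}$ or $\Alt(7)$ with $p=5$. The last two are conjugate to subgroups of $\PSU_3(5)$.
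\item \emph{Unitary of level $q_0$}: up to conjugacy in $\PGU_3(q)$ it lies between $\PSU_3(q_0)$ and $\PGU_3(q_0)$, where $q_0\geq3$ and $q$ is an odd power of $q_0$.
\end{itemize}
\end{lem}

We record some familiar properties of these groups. In a conic subgroup every element is conjugate in $\PGL_3(\Fb)$ to its inverse, and is regular unless its order is at most $2$. On an exceptional subgroup $\nu\in\F_{p^2}$. On one other than $\Hes_{216}$ also $\tau\in\F_{p^2}$, and there is no homology of order $3$. All elements of $\Hes_{36}$, $\Hes_{72}$ and $\PSL_2(7)$ are small, except those of order $7$. On a unitary subgroup of level $q_0$ we have $\nu\in\F_{q_0}$ and $\gamma\in\F_{q_0^2}$.

Let $K$ be monomial with triangle $\Delta$. An element acting on $\Delta$ as a $3$-cycle is regular of order $3$. The square of an element acting as a transposition is trivial, or is a homology centred at the fixed vertex. If a homology in $K$ with centre $c$ fixes $\Delta$ pointwise, then $c\in\Delta$ and $\Delta$ is a frame. In particular,
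\begin{equation}\label{mono}
gc\in\{c\}\cup c^\perp\quad\text{for all }g\in K.
\end{equation}

\subsection{Eliminating the structural and conic subgroups}

\begin{lem}\label{ureg}
If $x$ is primitive and regular of order at least $5$, then some face at $x$ is not structural.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of fixed points of $x$. Lemma~\ref{three} gives an irreducible face $H=\<x,y\>$ with $y\Sigma\neq\Sigma$. Suppose that $H$ is monomial with triangle $\Delta$. Then $\Delta\neq\Sigma$, so $x$ acts on $\Delta$ as a transposition. Thus $x^2$ is a homology with centre $c\in\Delta$, and $\Delta$ is a frame.

Choose $z\in\cZ$ with $z^{-1}c\notin\Delta$. No element of $zH$ fixes $c$. The point $z^{-1}c$ is perpendicular to at most one vertex of $\Delta$, so at most a third of $zH$ maps $c$ into $c^\perp$.

Each of the at most two points of $\Sigma\setminus\{c\}$ lies on a side of $\Delta$ and is not a vertex. A conjugate of $x^2$ in $H$ moves it along that side, so its $H$-orbit has length at least $6$. Hence at most a third of $zH$ fixes such a point.

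For any remaining $g\in zH$, the face $\<x,g\>$ is irreducible, and it is not monomial by \eqref{mono} applied to $x^2$.
\end{proof}

\begin{lem}\label{upersp}
If $x$ is a primitive perspectivity of order at least $3$, then some face at $x$ is not structural.
\end{lem}

\begin{proof}
Let $c$ be the centre of $x$. Call $g$ \emph{oblique} if $gc\notin\{c\}\cup c^\perp$. A monomial group can contain $x$ only as a homology fixing the triangle pointwise. So by \eqref{mono} it suffices to find an oblique partner $g$ with $\<x,g\>$ irreducible.

\emph{Step 1: $x$ has an oblique partner.} Take a partner $y$ moving $c$. If $y$ is not oblique, then $c$ and $yc$ are two vertices of a frame $\Delta$. Suppose that no element of $\cZ(x,y)$ is oblique. Then for each $z\in\cZ(x,y)$, each of $zc$ and $zyc$ is equal or perpendicular to each of $c$ and $yc$. So both lie in $\Delta$, and $\cZ(x,y)$ preserves $\Delta$, which is impossible.

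\emph{Step 2: some face at $x$ is irreducible.} Suppose not, and let $y$ be an oblique partner. Then $H=\<x,y\>$ fixes the point $w=c^\perp\cap y^{-1}c^\perp$. We claim that $zw$ lies on the line $\<c,w\>$ for every $z\in\cZ$. We may assume $zw\neq w$.

Represent $x$ by the matrix that is the identity on the $2$-space $c^\perp$. Let $\pi$ be reduction modulo $c$, so that $\pi x=\pi$. As $y$ is oblique, $\pi y$ is injective on $c^\perp$, and so $B=(\pi y)^{-1}\pi z$ is an endomorphism of $c^\perp$. For $i=0,1,2$, the face $\<x,y^{-1}x^iz\>$ is reducible, so $y^{-1}x^iz$ has an eigenvector $v_i\in c^\perp$. From
\[x^izv_i=\kappa_i\,yv_i\]
we get $Bv_i=\kappa_iv_i$. Suppose $v_i=v_j=v$ with $i\neq j$. Then $\kappa_i=\kappa_j$, so $x^{i-j}\neq1$ fixes the vector $zv$. Hence $zv=\kappa_iyv\in c^\perp$. This forces $v$ to span $w$ and $zw=w$, contrary to assumption. So $B$ has three distinct eigenlines and is scalar. Thus $\pi zw=\pi yw=\pi w$ as points, which is the claim.

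Applying the claim also to $yz$, we see that $zw$ lies on both $\<c,w\>$ and $\<y^{-1}c,w\>$. If $w$ is nonisotropic, these lines meet only in $w$. If $w$ is isotropic, they both equal $w^\perp$, on which $w$ is the only isotropic point. In both cases $\cZ$ fixes $w$, a contradiction.

\emph{Step 3.} Let $H=\<x,y\>$ be irreducible, and suppose that it is monomial. In an orthonormal basis $e_1,e_2,e_3$ along its frame, with $e_1$ spanning $c$, we have $x=\mathsf{diag}(\lambda,1,1)$, and $y$ permutes the vertices cyclically. Take $z=(z_{ij})\in\cZ$ not monomial. Its rows are orthogonal, so it has a $2\times2$ submatrix with no zero entry. Multiplying on both sides by powers of $y$, we may assume that $z_{11},z_{13},z_{21}\neq0$.

For $t\in\{1,\lambda\}$ the element $g=z\,\mathsf{diag}(1,1,t)\in zH$ is oblique, and
\[\det(e_1,ge_1,g^{-1}e_1)=\bar t\,z_{21}\bar z_{13}-z_{31}\bar z_{12}.\]
For some $t$ this is nonzero. A fixed point of $\<x,g\>$ would lie on the three lines $c^\perp$, $gc^\perp$ and $g^{-1}c^\perp$, which are then not concurrent. So $\<x,g\>$ is irreducible.
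\end{proof}

\begin{prop}\label{uface}
If $x$ is primitive and not small, then some face at $x$ is exceptional or unitary.
\end{prop}

\begin{proof}
By Lemmas~\ref{ureg} and~\ref{upersp} there is a nonstructural face $H=\<x,y\>$. Suppose that it is conic, and lift it to $\mathsf{SO}(Q)$ for a quadratic form $Q$. Then $x$ has order at least $5$. It is either semisimple with eigenvalues $1,\lambda^{\pm1}$, or regular unipotent.

Let $e_0$ be the point spanned by its fixed vector, and let $\ell$ be a linear form defining the polar line of $e_0$ with respect to $Q$. Put $a=|He_0|$. Every nonsingular conic preserved by $x$ has an equation $Q+s\ell^2$. In the semisimple case this holds because the other eigenspaces of $x$ on quadratic forms are spanned by single degenerate monomials. In the unipotent case it holds because $x$ has Jordan blocks of sizes $5$ and $1$ on quadratic forms.

Take $z\in\cZ$, of determinant $1$, which does not preserve the conic $Q=0$. If $zh$ preserves the conic $Q+s\ell^2=0$, then for some $\varepsilon\in\mu_3$,
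\[0\neq Q\circ z-\varepsilon Q=s\bigl(\varepsilon(\ell\circ h^{-1})^2-(\ell\circ z)^2\bigr).\]
The squares of three pairwise nonproportional linear forms are linearly independent. So $\varepsilon$ determines $\ell\circ h^{-1}$ up to a scalar, and hence determines $he_0$. Thus $\<x,g\>$ preserves a nonsingular conic for at most a proportion $3/a$ of the elements $g\in zH$.

If $x$ is unipotent, then $a=q_1+1\geq6$, and $\<x,g\>$ is structural only if $g$ fixes $e_0$. The total proportion excluded is at most $4/a<1$.

If $x$ is semisimple, its other fixed points $e_\pm$ lie on the conic, in one $H$-orbit of length $b$, say. Neither $x^2$ nor $x^3$ is trivial, and $x^2$ is regular. So a structural $\<x,g\>$ either fixes one of $e_0,e_+,e_-$ or permutes them cyclically. The point $z^{-1}e_0$ lies in at most one of $He_0$ and $He_+$. Hence the total proportion excluded is at most
\[\frac3a+\frac2b+\max\Bigl(\frac1a,\frac2b\Bigr).\]
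For $\Alt(5)$ we have $(a,b)=(6,12)$, and this is $5/6$. Otherwise $a=q_1(q_1\pm1)/2\geq10$, and either $b=q_1(q_1-1)$, or $b=q_1+1$ with $q_1\geq7$. The proportion is then at most $4/5$.

So some $\<x,g\>$ is neither structural nor conic.
\end{proof}

\subsection{Eliminating the exceptional subgroups}
\emph{In this subsection we assume that no face is unitary.}

\begin{lem}\label{hess}
No face is $\Hes_{216}$. Moreover $q=p$.
\end{lem}

\begin{proof}
Suppose that $H=E{:}\SL_2(3)$ is a face, with $E\cong3^2$. We use the notation of Appendix~\ref{apphess}. By Observation~\ref{obs}(iii), $H=\<a,b\>$ for a primitive pair with $a\in E{:}Q_8$. The image of $a$ in $\SL_2(3)$ has order $4$, so $b$ or $ba^2$ has an image of order $6$. Thus $H=\<x,y\>$ for a primitive pair in which $x^2$ is a homology of order $3$, with centre $c\in O$, and $x^3$ inverts $E$.

The stabiliser $E_c$ has order $3$ and fixes exactly the vertices of a frame $\{c,c',c''\}$. Since $x^3$ inverts $E_c$, it interchanges $c'$ and $c''$. So $x$ has at most two fixed points besides $c$, and each has an $E_c$-orbit of length $3$.

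Take $z\in\cZ$ with $w=z^{-1}c\notin O$. Given $d\in O$, choose $h\in H$ with $hc=d$. No element of $zhE_c$ fixes $c$, and at most two of its three elements fix another fixed point of $x$. So there is an irreducible face $\<x,g\>$ with $gc=zd$. It contains a homology of order $3$, so it is monomial or $\Hes_{216}$. In both cases $f(w,d)=f(c,gc)\in\{0,\frac13\}$. This holds for all $d\in O$, which contradicts Lemma~\ref{mub}.

By Proposition~\ref{uface}, every primitive element now has $\tau\in\F_{p^2}$. There is an irreducible face: take a primitive element of order greater than $2$, and use Lemma~\ref{three} if it is small and Proposition~\ref{uface} if it is not. Lemma~\ref{twist}, applied to the natural module, gives $q=p$.
\end{proof}

\begin{lem}\label{seven}
No primitive element has order $7$.
\end{lem}

\begin{proof}
Let $x$ be one. It lies in an exceptional face, so $p\neq7$.

Suppose $p=5$. The maximal subgroups of $\PSU_3(5)$ of order divisible by $7$ form three classes of $\Alt(7)$, and $x$ lies in exactly one member of each class \cite{Atlas}. Lemma~\ref{three}, applied to the union of the three coset spaces, shows that $G$ is a face. This is absurd.

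So $p\neq5$, and there is a face $H=\<x,y\>\cong\PSL_2(7)$. The eigenvalues of $x$ are $\zeta,\zeta^2,\zeta^4$, with $\zeta$ of order $7$. Hence $x$ is not conjugate to $x^{-1}$ in $\PGL_3(\Fb)$, and every nonstructural face at $x$ is a $\PSL_2(7)$. Any two Sylow $7$-subgroups generate $H$. So Lemma~\ref{absorb} shows that every nonstructural $\<x,g\>$ with $g\in\cZ$ contains $D=N_H(\<x\>)\cong7{:}3$.

Let $\Sigma$ be the triangle of fixed points of $x$, and let $r\in D$ have order $3$. The normaliser of $D$ in $\PGL_3(\Fb)$ permutes $\Sigma$. On the kernel of this action, $t\mapsto[t,r]$ is a homomorphism to $\<x\>$ whose kernel has order at most $3$. So the normaliser has order at most $6\cdot21$. The subgroups $\PSL_2(7)$ of $\PGL_3(\Fb)$ are conjugate, as are the subgroups $7{:}3$ of $H$. Therefore at most five subgroups $\PSL_2(7)$ other than $H$ contain $D$.

Take $z\in\cZ\setminus H$. Each of these five meets $zH$ in at most $21$ elements. If $\<x,g\>$ is structural, then $g$ fixes a point of $\Sigma$ or preserves $\Sigma$, which happens for at most $3\cdot7+21$ elements of $zH$. In total we have at most $147<168$ elements, a contradiction.
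\end{proof}

\begin{lem}\label{allsmall}
Every primitive element is small.
\end{lem}

\begin{proof}
By Proposition~\ref{uface} and the last two lemmas, a primitive element that is not small lies in a face $\Alt(6)$, $M_{10}$ or $\Alt(7)$. Suppose that such a face $H$ exists. Then $p\geq5$, and $H$ contains an exceptional subgroup $A\cong\Alt(6)$.

Let $p\geq7$. Every primitive element is small or is an element of order $5$ in an exceptional $\Alt(6)$. So it has $\nu=1$, or $\nu=\gamma=0$, or $(\nu,\gamma)=(\varphi^2,\varphi^3)$ with $\varphi^2=\varphi+1$. Hence the function
\[(\nu-1)(\nu^2-\nu-\gamma)=\nu^3-2\nu^2+\nu-\nu\gamma+\gamma\]
vanishes on $\cZ$. But by Lemma~\ref{avg} its average over a coset $zA\subseteq\cZ$ is $6-4+1-3+1=1$.

Let $p=5$. Every primitive element has order $2,3,4,6$ or $8$, or is regular unipotent. Lemma~\ref{u35} then shows that each $z\in\cZ$ preserves both orbits of $A$ on the isotropic points. This is impossible, since $G$ is transitive on those points.
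\end{proof}

\subsection{Reduction away from small elements}

\begin{prop}\label{unitary}
Some face is unitary.
\end{prop}

\begin{proof}
Suppose not. Then $q=p$, all primitive elements are small, and there is an irreducible face. If $p\not\equiv2\pmod3$, all primitive elements have $\tau\in\F_p$, contradicting Lemma~\ref{twist}. So $p\geq5$ and $\F_{p^2}=\mathbb Z[\omega]/(p)$, where $\omega$ is a primitive cube root of unity, and the bar is induced by complex conjugation.

\emph{Step 1: every irreducible face $H$ contains $\Alt(4)$ or an irreducible subgroup $3^2$.} This is clear for conic and exceptional faces. Let $H$ be monomial, with diagonal subgroup $A$. If $|A|$ is even, a $3$-cycle and the involutions of $A$ generate $\Alt(4)$. If $3$ divides $|A|$, a $3$-cycle centralises an element of order $3$ in $A$, and the two generate an irreducible $3^2$.

Assume that $|A|$ is prime to $6$. If $H/A$ has order $3$, then $A$ contains a primitive element, which cannot be small. If $H/A\cong\mathsf{Sym}(3)$, then $H$ is generated by a primitive pair of elements acting as transpositions. These are small and their squares lie in $A$, so they are involutions. Then $H$ is dihedral, hence reducible.

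\emph{Step 2: no face contains $\Alt(4)$.} Suppose that $H$ does. In a suitable orthonormal basis, $H$ contains the cyclic permutation matrix $r$ and the diagonal matrices $v_1,v_2,v_3$, where $v_i$ has entry $1$ in position $i$ and $-1$ elsewhere. Let $g=(g_{ij})\in\SU_3(p)$ represent an element of $\cZ$. The traces of $g,gv_1,gv_2,gv_3$ are the reductions of elements $t_0,t_1,t_2,t_3\in\{0\}\cup\mu_6\subset\mathbb Z[\omega]$.

As $1+v_1+v_2+v_3=0$, the sum of the $t_j$ is divisible by $p$. Its absolute value is at most $4$, so it is zero. Now $2g_{ii}$ is the reduction of $t_0+t_i$, and
\[\sum_{i=1}^3|t_0+t_i|^2=\sum_{j=0}^3|t_j|^2\leq4.\]
The same applies to $gr$ and $gr^2$. So $2g$ is the reduction of a matrix over $\mathbb Z[\omega]$ in which the norms of the entries along each of the three cyclic diagonals sum to at most $4$. Along each row they sum to $4$ modulo $p$, hence to at least $4$, hence to exactly $4$. As $2$ is not a norm, each row has norms $(4,0,0)$ or $(3,1,0)$ in some order.

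Suppose that some row has two nonzero entries. By orthogonality and invertibility, one other row has the same support, and the third row has a single entry of norm $4$ in the remaining column. The cyclic diagonal through that entry has norm sum greater than $4$, a contradiction. So all of $\cZ$ is monomial in this basis, which is impossible.

\emph{Step 3: if $H$ is an irreducible face, then no element of $\cZ$ has order $3$.} By Steps 1 and 2, $H$ contains an irreducible $E\cong3^2$. Lifts of the elements of $E$ form an orthogonal basis of the $3\times3$ matrices, and $g=\frac13\sum_{e\in E}\tau(ge^{-1})e$ for $g\in\cZ$. Taking the trace of $g\bar g^{\mathsf T}=1$ gives $\sum_e\nu(ge^{-1})=9$. So the size of $S=\{e\in E\mid\tau(ge^{-1})\neq0\}$ is $9$ modulo $p$. Either $S=E$, as required, or $p=5$ and $|S|=4$.

A set of four points in the affine plane $E$ is a line together with a point, or a parallelogram. In both cases some nontrivial element of $E$ is a quotient of two elements of $S$ in exactly one way. That element has a nonzero coefficient in $g\bar g^{\mathsf T}=1$, a contradiction.

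\emph{Step 4.} Let $H$ be an irreducible face. By Step 2 and Lemma~\ref{hess}, it is monomial, $\Hes_{36}$ or $\Hes_{72}$. In the last case $\nu^2-\nu$ vanishes on $\cZ$, although its average over $zH$ is $1$ by Lemma~\ref{avg}.

In the other cases $H=\<x,y\>$ for a primitive pair with $x$ of order $3$. For a monomial group take a $3$-cycle, and for $\Hes_{36}$ use Observation~\ref{obs}(iii). As $H$ is not dihedral, we may replace $y$ by $xy$ if necessary and assume that $y$ is not an involution. So $y$ is regular.

Each of its three fixed points has an $H$-orbit of length at least $3$, so is fixed by at most a third of any coset $zH$. Let $\sigma$ be one of them. If $|H\sigma|=3$, choose $z\in\cZ$ with $z^{-1}\sigma\notin H\sigma$, and otherwise choose any $z\in\cZ$. Less than a third of $zH$ fixes $\sigma$, so $\<y,g\>$ is irreducible for some $g\in zH$. But $x\in\cZ(y,g)$ has order $3$, contradicting Step 3.
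\end{proof}

\subsection{Connecting to a redundant vector}

\begin{prop}\label{psuend}
For $G=\PSU_3(q)$ the component $\cC$ does not exist.
\end{prop}

\begin{proof}
Choose a unitary face $H$ of maximal level $q_0$, so that $q_0<q$. Write $q=r^{n'}$ with $n'$ odd and $r=p^{2^j}$. Every level is an odd power of $r$, and we put $q_0=r^m$.

The nontrivial composition factor of the adjoint module has character $\nu-1$, or $\nu-2$ if $p=3$. It is absolutely irreducible for $\PSU_3(q_0)$ \cite{St}. Since $\nu$ maps $G$ onto $\F_q$, Lemma~\ref{twist} gives $g\in\cZ$ with $\nu(g)\notin\F_{q_0}$.

Choose a subgroup of transvections $\{u_t=1+tN\mid t\in\F_{q_0}\}$ in $H$ whose centre is moved by $g$. Distinct isotropic points are not perpendicular, so $\tau(gu_t)=a+bt$ with $b\neq0$. We discard the values of $t$ for which one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\nu(gu_t)\in\F_{q_0}$;
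\item $\gamma(gu_t)\in\F_{q_1^2}$ for some $q_1=r^{m_1}$, where $m_1<m$ is odd and does not divide $m$.
\end{enumerate}
As $\nu(gu_t)=(a+bt)(\bar a+\bar bt)$ is quadratic in $t$ and $a\bar a\notin\F_{q_0}$, condition (a) discards at most two values. If $m\leq3$, condition (b) is empty, and $q_0>2$.

Let $m\geq5$. There are at most $(m-3)/2$ choices of $m_1$ in (b). For each of them, the elements whose cube lies in $\F_{q_1^2}$ form at most three sets $\xi\F_{q_1^2}$. If $a+bt$ lies in one such set for $t=t_0,t_1,t_2$, with $t_0\neq t_1$, then $(t_2-t_0)/(t_1-t_0)\in\F_{q_1^2}\cap\F_{q_0}$. This field has at most $q_0^{1/3}$ elements. So the number of discarded values is at most
\[2+\tfrac32(m-3)q_0^{1/3}<\tfrac32mq_0^{1/3}<q_0,\]
because $q_0^{2/3}\geq2^{2m/3}>3m/2$.

Take $t$ not discarded. Since $\F_{p^2}\cap\F_q\subseteq\F_{q_0}$, the primitive element $gu_t$ is not small and lies in no exceptional subgroup. By Proposition~\ref{uface} it lies in a unitary face, of level $r^{m_1}$ say. As (a) fails, $m_1$ does not divide $m$. As (b) fails, $m_1>m$. This contradicts the choice of $H$.
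\end{proof}

\begin{proof}[Proof of the Main Theorem]
The Suzuki groups, and the groups $\PSL_2(q)$ with $q$ even or prime, are covered by Theorem~\ref{known}. For the remaining groups, Propositions~\ref{reeend}, \ref{pslend} and~\ref{psuend} show that every component of $\widetilde X_k(G)$ contains a redundant vector. Hence $\widetilde X_k(G)$ is connected.
\end{proof}

\appendix
\section{Averages over cosets}\label{app}

We keep the notation of Section~\ref{sec:psu}. Nothing here depends on $\cC$.

\subsection{The Hessian configuration}\label{apphess}
The homologies of order $3$ in $\Hes_{216}=E{:}\SL_2(3)$ have twelve centres, forming a single orbit $O$. If an element has an image of order $6$ in $\SL_2(3)$, then its square is one of these homologies. The set $O$ is the union of four frames, which are the fixed point sets of the four subgroups of order $3$ in $E$.

For a nonisotropic point $w$ let $\Pi_w$ be the orthogonal projection onto $w$, and put $f(w,d)=\tr(\Pi_w\Pi_d)$. For distinct $c,d\in O$ we have $f(c,d)=0$ if they lie in the same frame, and $f(c,d)=\frac13$ otherwise. If $p=2$, then $\Hes_{216}=\PGU_3(2)$, and $O$ is the set of all nonisotropic points over $\F_4$.

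\begin{lem}\label{mub}
If $w$ is nonisotropic and $f(w,d)\in\{0,\frac13\}$ for all $d\in O$, then $w\in O$.
\end{lem}

\begin{proof}
Expand a matrix $B$ in the basis given by $E$. The sum of $\tr(B\Pi_d)\Pi_d$ over one frame is the part of this expansion supported on the corresponding subgroup of $E$. Adding the four sums gives $\sum_{d\in O}\tr(B\Pi_d)\Pi_d=B+\tr(B)I$. In particular
\[\sum_{d\in O}f(w,d)\Pi_d=\Pi_w+I,\qquad\sum_{d\in O}f(w,d)=4,\qquad\sum_{d\in O}f(w,d)^2=2.\]
The hypothesis gives $2=\frac43$, so $p=2$. The first identity then shows that $\Pi_w$ is defined over $\F_4$, so $w\in O$.
\end{proof}

\subsection{Moments of the trace}

\begin{lem}\label{avg}
Let $z\in G$. If $p\geq7$ and $A\cong\Alt(6)$ is exceptional, then $\nu,\nu^2,\nu^3,\gamma,\nu\gamma$ have averages $1,2,6,1,3$ over $zA$. If $p\geq5$ and $A=\Hes_{72}$, then $\nu,\nu^2$ have averages $1,2$ over $zA$.
\end{lem}

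\begin{proof}
The five functions are the characters of $W=U^{\otimes i}\otimes(U^*)^{\otimes j}$, where $U$ is the natural module and $(i,j)=(1,1),(2,2),(3,3),(3,0),(4,1)$. In characteristic $0$ the invariants of $\SL_3$ in these modules have dimensions $1,2,6,1,3$. In characteristic $p$ the dimensions are at least as large.

Let $\varphi,\varphi'=(1\pm\sqrt5)/2$. Up to cube roots of unity, the Brauer character of $U$ takes the following values, with the stated frequencies.
\[\begin{array}{c|cccccc}
\text{value}&3&-1&0&1&\varphi&\varphi'\\\hline
\Alt(6)&1&45&80&90&72&72\\
\Hes_{72}&1&9&8&54&0&0
\end{array}\]
The sums of the $2$nd, $4$th, $6$th, $3$rd and $5$th powers over $\Alt(6)$ are $360$, $720$, $2160$, $360$ and $1080$. The sums of the $2$nd and $4$th powers over $\Hes_{72}$ are $72$ and $144$. As $p\nmid|A|$, the $A$-invariants in $W$ have the dimensions in the statement. So they coincide with the $\SL_3$-invariants and are fixed by $z$. The average over $zA$ is the trace of $z$ composed with the projection onto these invariants, and hence equals their dimension.
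\end{proof}

\subsection{The group $\PSU_3(5)$}

\begin{lem}\label{u35}
Let $G=\PSU_3(5)$, and let $A\cong\Alt(6)$ be exceptional. Then $A$ has two orbits on the isotropic points. If every element of $zA$ has order $2,3,4,6$ or $8$ or is regular unipotent, then $z$ preserves both orbits.
\end{lem}

\begin{proof}
The regular unipotent elements form three rational classes. The elements of order $5$ in $A$ lie in conic subgroups $\Alt(5)$, so they all belong to one of these classes, say $5B$. By \cite{Atlas}, $G$ has irreducible characters $\chi$ and $\psi$ with the following values, where $\pi$ denotes the permutation character on the isotropic points.
\[\begin{array}{c|ccccccccc}
&1&2&3&4&5B&5C&5D&6&8\\\hline
\chi&28&4&1&0&-2&3&-2&1&0\\
\psi&144&0&0&0&-1&-1&-1&0&0\\
\pi&126&6&0&2&1&1&1&0&2
\end{array}\]
The group $A$ has $45,80,90,144$ elements of orders $2,3,4,5$. So the averages of $\chi,\psi,\pi$ over $A$ are $0,0,2$. Thus $A$ has two orbits $O_1,O_2$, and both $\chi$ and $\psi$ sum to zero over every coset of $A$.

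On the classes allowed in $zA$, the function $\chi-3\psi$ is zero for orders $4$ and $8$ and positive otherwise. So every element of $zA$ has order $4$ or $8$, and fixes two isotropic points. The average number of fixed points over $zA$ is $\sum_i|O_i\cap zO_i|/|O_i|$. This equals $2$ only if $zO_i=O_i$ for $i=1,2$.
\end{proof}

\end{document}
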